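\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Q}[Thm]{Question}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Linear syzygies of independent sets and higher secant complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every graph we determine, by forbidden induced subgraphs, how long the ideal of its independent $(q+1)$-sets has linear syzygies. This removes the generation hypothesis from the Fr\"oberg type theorem of Choe and Jung and classifies the Cohen-Macaulay total cut complexes. We also show that property $N_{q+1,p}$ of a $q$-secant complex, with $p\geq3$, always implies property $N_{q+2,p-2}$ of the next one, which answers a question of theirs. Finally, we construct secant ideals with linear resolution but without linear quotients.
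\end{abstract}

\keywords{Stanley-Reisner ideals, higher secant complexes, clique ideals, linear quotients}
\subjclass[2020]{Primary:~13F55; Secondary:~05E45, 13D02}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Delta$ be a simplicial complex on a finite set $V$, with every singleton a face, and let $S=\Bbbk[x_v:v\in V]$ be a polynomial ring over a field. We write $I(\Delta)$ and $S(\Delta)=S/I(\Delta)$ for the Stanley-Reisner ideal and ring, and we put $\beta_{i,j}(\Delta)=\dim_\Bbbk\operatorname{Tor}_i^S(S(\Delta),\Bbbk)_{i+j}$. The ring $S(\Delta)$ satisfies \emph{property $N_{q+1,p}$} if $\beta_{i,j}(\Delta)=0$ for all $i\leq p$ and $j\geq q+1$. Throughout, $q\geq1$. The faces of the \emph{$q$-secant complex} $\sigma_q\Delta$ are the unions of $q$ faces of $\Delta$. For a finite simple graph $G$, the clique complex is denoted by $\Delta(G)$.

We study secant complexes through the following larger complexes.

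\begin{Def}
For a graph $G$, let $\Sigma_qG$ be the complex of all sets $W\subseteq V(G)$ that contain no independent set of size $q+1$.
\end{Def}

Thus $I(\Sigma_qG)$ is generated by the monomials of the independent $(q+1)$-sets of $G$. Equivalently, it is generated by the lowest graded piece $I(\sigma_q\Delta(G))_{q+1}$ of the secant ideal.

The main theorem involves three kinds of graphs. A bipartite graph with classes $A$ and $B$ is \emph{elementary} if $|A|=|B|$ and every set $\emptyset\neq A'\subsetneq A$ has more than $|A'|$ neighbors (see \cite{LP}). Even cycles are examples. Write $C_n$ for the $n$-cycle and $\overline{K_s}$ for $s$ isolated vertices.
\begin{enumerate}
\item $\cG_{q,2}$ is the family of graphs $H\sqcup\overline{K_{q-j}}$, where $1\leq j\leq q$ and $H$ is elementary bipartite with $2j+2$ vertices. This is the family $\cF_{q,2}$ of \cite{CJ}.
\item $\cG_{q,3}$ is the family of graphs $C_{2j+3}\sqcup\overline{K_{q-j}}$, where $1\leq j\leq q$.
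\item $\cG_{q,p}=\{C_{2q+p}\}$ for $p\geq4$.
\end{enumerate}
A graph is \emph{$\cG$-free} if none of its induced subgraphs belongs to $\cG$.

\begin{Thm}\label{thm:main}
Let $G$ be any graph and let $p\geq2$. Over every field the following hold.
\begin{enumerate}
\item $S(\Sigma_qG)$ satisfies property $N_{q+1,p}$ if and only if $G$ is $\cG_{q,i}$-free for all $2\leq i\leq p$.
\item If $S(\Sigma_qG)$ satisfies property $N_{q+1,p-1}$, then for each $j\geq q+1$ the number $\beta_{p,j}(\Sigma_qG)$ counts the induced subgraphs of $G$ that have $p+j$ vertices and belong to $\cG_{q,p}$.
\end{enumerate}
\end{Thm}

For $q=1$, part (1) is the refinement of Fr\"oberg's theorem \cite{Fr} by Eisenbud, Green, Hulek, and Popescu \cite[Theorem 2.1]{EGHP}. For general $q$ the closest result is \cite[Theorem 1.3]{CJ}, due to Choe and Jung. It covers the graphs for which $I(\sigma_q\Delta(G))$ is generated in degree $q+1$, that is, for which
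\begin{equation}\label{eq:cover}
\sigma_q\Delta(G)=\Sigma_qG.
\end{equation}
In their terminology, \eqref{eq:cover} says that $G$ is $\cF_{q,1}$-free. Here $\cF_{q,1}$ consists of the complements of all $(q+1)$-vertex-critical graphs other than $K_{q+1}$ (cf.\ \cite{SS}), and no explicit list of these is known for $q\geq3$.

Theorem \ref{thm:main} needs no such hypothesis, and all of its forbidden graphs are explicit. Under \eqref{eq:cover} it reduces to the theorem of Choe and Jung. Indeed, for $j<q$, deleting an isolated vertex from $C_{2j+3}\sqcup\overline{K_{q-j}}$ leaves a graph with independence number $q$ that is not a union of $q$ cliques, so \eqref{eq:cover} already excludes these members of $\cG_{q,3}$. We take from \cite{CJ} the method of induction by edge contractions and the role of elementary bipartite graphs.

The same objects have been studied under other names. The ideal $I(\Sigma_qG)$ is the $(q+1)$-clique ideal of the complement of $G$ in the sense of Moradi \cite{Mo}. The complex $\Sigma_qG$ was considered by Kim and Lew \cite{KL}, and recently by Carnero Bravo \cite{CB}. Its Alexander dual is the \emph{total $(q+1)$-cut complex} $\Delta^t_{q+1}(G)$ of Bayer et al.\ \cite{BDJRSX}. For chordal $G$, the ideal has linear quotients \cite[Theorem 2.2]{Mo} and the dual complex is vertex decomposable \cite{BDJRSX}. Theorem \ref{thm:main} and the Eagon-Reiner theorem \cite{ER} give a criterion for all graphs.

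\begin{Cor}\label{cor:CM}
Let $k\geq2$, and let $G$ be a graph with an independent $k$-set. The following are equivalent.
\begin{enumerate}
\item $\Delta^t_k(G)$ is Cohen-Macaulay over some field.
\item $\Delta^t_k(G)$ is Cohen-Macaulay over every field.
\item $G$ has no induced cycle of length at least $2k$, and no induced $H\sqcup\overline{K_{k-j}}$ where $2\leq j\leq k$ and $H$ is either $C_{2j+1}$ or elementary bipartite with $2j$ vertices.
\end{enumerate}
\end{Cor}

Our second theorem compares consecutive secant complexes.

\begin{Thm}\label{thm:next}
Let $p\geq3$.
\begin{enumerate}
\item For any graph $G$, if $S(\Sigma_qG)$ satisfies property $N_{q+1,p}$, then $S(\Sigma_{q+1}G)$ satisfies property $N_{q+2,p-2}$.
\item For any simplicial complex $\Delta$, if $S(\sigma_q\Delta)$ satisfies property $N_{q+1,p}$, then $S(\sigma_{q+1}\Delta)$ satisfies property $N_{q+2,p-2}$.
\end{enumerate}
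In both statements $p-2$ is best possible.
\end{Thm}

Part (2) was proved in \cite[Corollary 1.4]{CJ}, using the strong perfect graph theorem, under the additional assumption that $I(\sigma_j\Delta)$ is generated in degree $j+1$ for all $2\leq j<q$. Whether this assumption can be dropped is \cite[Question 7.1]{CJ}. Our proof does not use the strong perfect graph theorem. As in \cite{CJ}, call $G$ \emph{$q$-secant chordal} if it is $\cF_{q,1}$-free, $\cF_{q,2}$-free, and has no induced cycle of length at least $2q+3$. By the discussion above, this means that $I(\sigma_q\Delta(G))$ has $(q+1)$-linear resolution.

\begin{Cor}\label{cor:question}
A graph that is $\cF_{q,1}$-, $\cF_{q,2}$-, and $C_{2q+3}$-free is $\cF_{q+1,1}$-free. Every $q$-secant chordal graph is $(q+1)$-secant chordal.
\end{Cor}

For $q=1$, Fr\"oberg's theorem has a stronger form: $I(\Delta(G))$ has linear resolution if and only if it has linear quotients \cite{ER,HHZ}. Since Theorem \ref{thm:main} does not depend on the field, it is natural to expect this for all $q$. The expectation fails, even for secant ideals.

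\begin{Thm}\label{thm:LQ}
For every $q\geq19$ there is a $q$-secant chordal graph $G$ such that $I(\sigma_q\Delta(G))$ does not have linear quotients. In particular, $\Delta^t_{q+1}(G)$ is Cohen-Macaulay over every field but is not shellable.
\end{Thm}

We do not know what happens for $2\leq q\leq18$.

Section \ref{Sec:Prelim} collects the homological tools, and Section \ref{Sec:special} treats the families $\cG_{q,p}$. Theorems \ref{thm:main}, \ref{thm:next}, and \ref{thm:LQ} are proved in Sections \ref{Sec:Main}, \ref{Sec:Next}, and \ref{Sec:LQ}, respectively. Section \ref{Sec:Problems} contains two questions.

\section{Preliminaries}\label{Sec:Prelim}
\begin{Notation}
We write $G[W]$ and $\Delta[W]$ for induced subgraphs and subcomplexes, and $\alpha(G)$ for the independence number. We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W+v$ and $W-v$. The empty set is a clique, and the zero ideal has linear resolution. Homology has coefficients in $\Bbbk$.
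\end{Notation}

\subsection{Graded Betti numbers}
Hochster's formula \cite[Corollary 5.12]{MS} states that
\begin{equation}\label{eq:Hochster}
\beta_{i,j}(\Delta)=\sum_{|W|=i+j}\dim\widetilde H_{j-1}(\Delta[W]).
\end{equation}
Since $(\Sigma_qG)[W]=\Sigma_q(G[W])$, property $N_{q+1,p}$ of $S(\Sigma_qG)$ is inherited by induced subgraphs of $G$. Property $N_{q+1,1}$ always holds for $S(\Sigma_qG)$.

If $\Delta$ has $n$ vertices and is not a simplex, its Alexander dual $\Delta^\vee=\{V\setminus W:W\notin\Delta\}$ satisfies $\widetilde H_d(\Delta)\cong\widetilde H^{n-d-3}(\Delta^\vee)$ \cite[Theorem 5.6]{MS}. The facets of $(\Sigma_qG)^\vee=\Delta^t_{q+1}(G)$ are the complements of the independent $(q+1)$-sets.

An ideal has \emph{linear quotients} if its minimal monomial generators can be ordered as $m_1,m_2,\ldots$ so that each $(m_1,\ldots,m_{i-1}):m_i$ is generated by variables. For $I(\Delta)$ this is equivalent to shellability of $\Delta^\vee$ \cite[Proposition 8.2.5]{HH}.

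\subsection{Edge contractions}
For an edge $e=uv$ of $G$, the simple graph $G/e$ is obtained by merging $u$ and $v$ into one vertex $v_e$. The next lemma adapts \cite[Corollaries 1.5 and 2.14]{CJ}, which rest on the contraction criterion of \cite{ALS}.

\begin{Lem}\label{lem:contract}
Let $p\geq2$, and suppose that $S(\Sigma_qG)$ satisfies property $N_{q+1,p}$. For every edge $e$ of $G$, the complex $\Sigma_q(G/e)$ is homotopy equivalent to $\Sigma_qG$, and $S(\Sigma_q(G/e))$ satisfies property $N_{q+1,p-1}$.
\end{Lem}

\begin{proof}
Put $\Sigma=\Sigma_qG$. Let $\pi:V(G)\to V(G/e)$ be the quotient map, and let $\Sigma'=\{\pi(F):F\in\Sigma\}$.

We first show that $\Sigma[\pi^{-1}F]$ is contractible for every nonempty face $F$ of $\Sigma'$. If $v_e\notin F$, it is a simplex. If $F=F'+v_e$, we may assume that $F'+u\in\Sigma$. An independent $(q+1)$-set in $F'+u+v$ must then contain $v$, so it avoids $u$. Hence $\Sigma[\pi^{-1}F]$ is a cone with apex $u$.

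By Quillen's fiber lemma \cite[Theorem 10.5]{Bj}, a simplicial map under which every closed face has contractible preimage is a homotopy equivalence. So $\Sigma[\pi^{-1}W]\simeq\Sigma'[W]$ for every $W\subseteq V(G/e)$. As $|\pi^{-1}W|\leq|W|+1$, formula \eqref{eq:Hochster} shows that $S(\Sigma')$ satisfies property $N_{q+1,p-1}$.

In particular, $\Sigma'$ has no minimal nonface of size greater than $q+1$. Sets of size at most $q$ are faces of $\Sigma'$. A $(q+1)$-set $F'+v_e$ is a nonface exactly when both $F'+u$ and $F'+v$ are independent, that is, when $F'+v_e$ is independent in $G/e$. A $(q+1)$-set avoiding $v_e$ is also a nonface exactly when it is independent. Therefore $\Sigma'=\Sigma_q(G/e)$.
\end{proof}

\section{Special families of graphs}\label{Sec:special}
Let $H$ be elementary bipartite with classes $A,B$ of size at least $2$. Applying the definition to $A$ minus one vertex shows that every vertex of $B$ has a neighbor. So $H$ has a perfect matching by Hall's theorem. Every vertex of $A$ has degree at least $2$, so $H$ contains a cycle.

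\begin{Lem}\label{lem:two}
\phantom{}
\begin{enumerate}
\item A graph in $\cG_{q,2}$ has exactly two independent $(q+1)$-sets. They cover all vertices, and each has at least two vertices outside the other.
\item Let $X,Y$ be independent $(q+1)$-sets of $G$, and put $A=X\setminus Y$ and $B=Y\setminus X$. Suppose that $|A|\geq2$ and $G[X\cup Y]\notin\cG_{q,2}$. Then there are $\emptyset\neq A'\subsetneq A$ and $B'\subseteq B$ such that $|A'|=|B'|$ and $(Y\setminus B')\cup A'$ is independent.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Write the graph as $H\sqcup\overline{K_{q-j}}$, where $H$ has classes $A,B$ of size $j+1$. An independent set of $H$ that meets $A$ in a nonempty proper subset has at most $j$ vertices. Hence $A$ and $B$ are the only independent sets of $H$ with at least $j+1$ vertices.

(2) The vertices of $X\cap Y$ are isolated in $G[X\cup Y]$, so $G[A\cup B]$ is not elementary. Thus some $\emptyset\neq A'\subsetneq A$ has at most $|A'|$ neighbors in $B$. Take any $B'\subseteq B$ of size $|A'|$ that contains them.
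\end{proof}

The following is the ear argument of \cite[Proposition 4.19]{CJ}, written so that all subgraphs involved are induced.

\begin{Lem}\label{lem:ear}
Let $i\geq2$. Every graph in $\cG_{q+1,i}$ has an induced subgraph in $\cG_{q,i}\cup\cG_{q,i+2}$.
\end{Lem}

\begin{proof}
If the graph has an isolated vertex, deleting it gives a member of $\cG_{q,i}$. If the graph is a cycle, it is $C_{2q+2+i}\in\cG_{q,i+2}$. It remains to treat an elementary bipartite graph $H$ on $2q+4$ vertices that is not a cycle.

Choose a perfect matching $a_1b_1,\ldots,a_{q+2}b_{q+2}$. Form a digraph $D$ on the indices, with an arc $r\to s$ when $r\neq s$ and $a_r$ is adjacent to $b_s$. For a set $T$ of indices put $H_T=H[\{a_r,b_r:r\in T\}]$. By definition, $H_T$ is elementary exactly when $D[T]$ is strongly connected. So $D$ is strongly connected. It is not a directed cycle, and hence it has a directed cycle that misses some index.

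Let $T$ be a largest proper subset with $D[T]$ strongly connected, and write $|T|=j+1$. Then $1\leq j\leq q$. Take a shortest directed path $r_1,\ldots,r_m$ outside $T$ such that $r_1$ receives an arc from $T$ and $r_m$ sends an arc to $T$. By the maximality of $T$, this path contains all the remaining indices, so $m-1=q-j$. By the minimality of $m$, the vertices $a_{r_1},\ldots,a_{r_{m-1}}$ have no neighbors in $H_T$. Together with $H_T$ they induce $H_T\sqcup\overline{K_{q-j}}\in\cG_{q,2}$.
\end{proof}

\section{Property $N_{q+1,p}$ for arbitrary graphs}\label{Sec:Main}
For a graph $G$ with $n$ vertices, put $h_p(G)=\dim\widetilde H_{n-p-1}(\Sigma_qG)$.

\begin{Prop}\label{prop:top}
Let $p\geq2$ and $n\geq p+q+1$, and suppose that $S(\Sigma_qG)$ satisfies property $N_{q+1,p-1}$. Then $h_p(G)=1$ if $G\in\cG_{q,p}$, and $h_p(G)=0$ otherwise.
\end{Prop}

\begin{proof}
We use induction on $p$.

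\emph{Case $p=2$.} We may assume that $\Sigma_qG$ is not a simplex. By Alexander duality, $h_2(G)+1$ is the number of components of $(\Sigma_qG)^\vee$. If $G\in\cG_{q,2}$, this complex consists of two disjoint simplices by Lemma \ref{lem:two}(1).

Conversely, suppose that the complements of two independent $(q+1)$-sets $X,Y$ lie in different components. Then $X\cup Y=V(G)$. The two complements are $B=Y\setminus X$ and $A=X\setminus Y$, and they have size $n-q-1\geq2$. If $G\notin\cG_{q,2}$, then Lemma \ref{lem:two}(2) gives a facet $(A\setminus A')\cup B'$ that meets both $A$ and $B$. This is a contradiction.

\emph{Case $p\geq3$.} If $G$ has no edges, then $\dim\Sigma_qG=q-1<n-p-1$ and $h_p(G)=0$. So assume that $G$ has an edge. By Lemma \ref{lem:contract}, for every edge $e$ we have $h_p(G)=h_{p-1}(G/e)$, and the induction hypothesis applies to $G/e$. If $G\in\cG_{q,p}$, then $G/e\in\cG_{q,p-1}$, and hence $h_p(G)=1$.

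Conversely, suppose that $h_p(G)\neq0$. Then $G/e\in\cG_{q,p-1}$ for every edge $e$. Each member of $\cG_{q,p-1}$ contains a cycle, and each of its cycles has length at least $4$ and congruent to $p-1$ modulo $2$. In particular $G$ is not a forest. Let $C$ be an induced cycle of $G$, of length $\ell$.

Suppose that some edge $e$ does not belong to $C$. It has at most one end on $C$, so $G/e$ has a cycle of length $\ell$. Hence $\ell\geq4$ and $\ell\equiv p-1\pmod 2$. Contracting an edge of $C$ instead produces a cycle of length $\ell-1$, which has the wrong parity. So there is no such edge. Therefore
\[
G=C_\ell\sqcup\overline{K_s}\quad\text{with}\quad C_{\ell-1}\sqcup\overline{K_s}\in\cG_{q,p-1}.
\]
For $p\neq4$ this says that $G\in\cG_{q,p}$. For $p=4$ it says that $G=C_{2j+4}\sqcup\overline{K_{q-j}}$ with $1\leq j\leq q$. If $j<q$, deleting an isolated vertex leaves a member of $\cG_{q,2}$. By the case $p=2$ and \eqref{eq:Hochster}, this contradicts property $N_{q+1,2}$. Thus $G=C_{2q+4}$.
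\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Hochster} we have $\beta_{p,j}(\Sigma_qG)=\sum_{|W|=p+j}h_p(G[W])$. So (2) follows from Proposition \ref{prop:top}. Every member of $\cG_{q,p}$ has at least $p+q+1$ vertices, so (1) follows from (2) by induction on $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CM}]
Put $q=k-1$. By \cite{ER}, the complex $(\Sigma_qG)^\vee$ is Cohen-Macaulay over $\Bbbk$ if and only if $I(\Sigma_qG)$ has linear resolution over $\Bbbk$. The graphs in (3) are exactly the members of $\bigcup_{p\geq2}\cG_{q,p}$.
\end{proof}

Theorem \ref{thm:main} covers ideals that are not secant ideals of any complex.

\begin{Ex}
Let $G$ be a $5$-cycle with one leaf attached to each vertex. Its only cycle is the $5$-cycle, and every leaf has a neighbor on it. So $I(\Sigma_2G)$ has $3$-linear resolution. Suppose that $\Sigma_2G=\sigma_2\Delta$. Any two nonadjacent vertices of the $5$-cycle lie in an independent triple, so they do not form an edge of $\Delta$. Then the vertex set of the $5$-cycle is a face of $\Sigma_2G$ but not of $\sigma_2\Delta$, a contradiction.
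\end{Ex}

\section{Passing to the next secant complex}\label{Sec:Next}
The main difficulty in Theorem \ref{thm:next} is to show that $I(\sigma_{q+1}\Delta)$ is generated in degree $q+2$. We do this by labeling the vertices of all maximum independent sets consistently.

A \emph{transport} between independent sets $X$ and $Y$ is a bijection $X\to Y$ that sends each vertex to itself or to a neighbor. A transport fixes $X\cap Y$ pointwise, and its inverse is a transport. An \emph{exchange} replaces one vertex of a set by another vertex.

\begin{Lem}\label{lem:unique}
Let $G$ be $\cG_{q,2}$-free with $\alpha(G)=q+1$, and let $X,Y$ be maximum independent sets. Then there is a unique transport $\phi_{XY}:X\to Y$. Moreover, $X$ and $Y$ are joined by a sequence of exchanges through maximum independent sets.
\end{Lem}

\begin{proof}
Put $A=X\setminus Y$ and $B=Y\setminus X$. If some $A'\subseteq A$ had fewer than $|A'|$ neighbors in $B$, replacing these neighbors by $A'$ would enlarge $Y$. So a transport exists by Hall's theorem.

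We prove the other claims by induction on $|A|$. They are clear for $|A|\leq1$. Otherwise take $A'$, $B'$, and $M=(Y\setminus B')\cup A'$ from Lemma \ref{lem:two}(2). Every transport $X\to Y$ maps $A'$ onto $B'$, so it is a composite of transports $X\to M\to Y$. The induction hypothesis applies to the pairs $X,M$ and $M,Y$.
\end{proof}

\begin{Prop}\label{prop:clique}
Suppose that $S(\Sigma_qG)$ satisfies property $N_{q+1,3}$ and that $\alpha(G)=q+1$. Then some clique of $G$ meets every maximum independent set.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:main}, Lemma \ref{lem:unique} applies to $G$. We claim that
\begin{equation}\label{eq:cocycle}
\phi_{XZ}=\phi_{YZ}\circ\phi_{XY}
\end{equation}
for all maximum independent sets $X,Y,Z$.

First let $Y=X-u+v$ be an exchange, so that $e=uv$ is an edge. If $v\in Z$, then the right side of \eqref{eq:cocycle} sends $u$ to $v$ and is a transport. So \eqref{eq:cocycle} holds by uniqueness. The case $u\in Z$ follows by interchanging $X$ and $Y$.

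Now suppose that $u,v\notin Z$. By Lemma \ref{lem:contract} and Theorem \ref{thm:main}, the graph $G/e$ is $\cG_{q,2}$-free. We have $\alpha(G/e)\leq q+1$, and both $X-u+v_e$ and $Z$ are independent in $G/e$. Each of $\phi_{XZ}$ and $\phi_{YZ}$ induces a transport $X-u+v_e\to Z$ in $G/e$. These two transports agree by Lemma \ref{lem:unique}, which is \eqref{eq:cocycle}.

For general $X$ and $Y$, let $\psi:X\to Y$ be the composite of the transports along a sequence of exchanges. The case just treated gives $\phi_{XZ}=\phi_{YZ}\circ\psi$ for all $Z$. Taking $Z=Y$ gives $\psi=\phi_{XY}$, and the claim follows.

Fix $X$ and $x\in X$, and let $K$ be the set of the vertices $\phi_{XY}(x)$ as $Y$ varies. Then $K$ meets every $Y$. By \eqref{eq:cocycle}, the transport $\phi_{YZ}$ sends $\phi_{XY}(x)$ to $\phi_{XZ}(x)$, so these two vertices are equal or adjacent. Hence $K$ is a clique.
\end{proof}

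\begin{proof}[Proof of Theorem \ref{thm:next}]
(1) By Theorem \ref{thm:main}, the graph $G$ is $\cG_{q,i}$-free for $2\leq i\leq p$. By Lemma \ref{lem:ear}, it is $\cG_{q+1,i}$-free for $2\leq i\leq p-2$. Now apply Theorem \ref{thm:main} again; for $p=3$ there is nothing to prove.

(2) Let $G$ be the graph formed by the edges of $\Delta$. We have $\sigma_q\Delta\subseteq\Sigma_qG$, and the two complexes have the same faces of size at most $q+1$. So property $N_{q+1,1}$ gives $\sigma_q\Delta=\Sigma_qG$. By (1), it suffices to prove that every $W\in\Sigma_{q+1}G$ is a face of $\sigma_{q+1}\Delta$.

There is a clique $K\subseteq W$ with $W\setminus K\in\Sigma_qG$. Indeed, take $K=\emptyset$ if $\alpha(G[W])\leq q$, and otherwise apply Proposition \ref{prop:clique} to $G[W]$. Write $W\setminus K=F_1\cup\cdots\cup F_q$ with $F_i\in\Delta$. The set $W\setminus F_1$ is covered by the $q$ cliques $F_2,\ldots,F_q,K$, so it lies in $\Sigma_qG=\sigma_q\Delta$ (cf.\ \cite[Lemma 2.10]{CJ}). Hence $W\in\sigma_{q+1}\Delta$.

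For sharpness take $G=C_{2q+p+1}$. Its proper induced subgraphs are disjoint unions of paths, and $\alpha(G)\geq q+2$. So \eqref{eq:cover} holds for both $q$ and $q+1$. The graph $G$ is $\cG_{q,i}$-free for $i\leq p$ and belongs to $\cG_{q+1,p-1}$. Thus property $N_{q+1,p}$ holds for $S(\sigma_q\Delta(G))$, while property $N_{q+2,p-1}$ fails for $S(\sigma_{q+1}\Delta(G))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Under the first hypothesis, \eqref{eq:cover} holds and $G$ is $\cG_{q,2}$- and $\cG_{q,3}$-free. So $S(\sigma_q\Delta(G))$ satisfies property $N_{q+1,3}$. By Theorem \ref{thm:next}(2), the ideal $I(\sigma_{q+1}\Delta(G))$ is generated in degree $q+2$, which means that $G$ is $\cF_{q+1,1}$-free. The second assertion is Theorem \ref{thm:next}(2) for all $p$.
\end{proof}

\section{Linear resolutions without linear quotients}\label{Sec:LQ}
Every graph in this section comes with a partition into $k$ cliques, and a \emph{transversal} is an independent $k$-set. A transversal $M$ is \emph{pinched} between transversals $X$ and $Y$ if these arise from $M$ by one exchange each, in two different cliques of the partition, and the two incoming vertices are adjacent. In that case $X$, $M$, and $Y$ are the only transversals in $X\cup Y$.

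\begin{Lem}\label{lem:pinch}
Suppose that $\mathcal Y$ is a nonempty family of transversals, each pinched between two members of $\mathcal Y$. Then the ideal generated by the monomials of all transversals does not have linear quotients.
\end{Lem}

\begin{proof}
Assume that some order gives linear quotients. Let $M$ be the last member of $\mathcal Y$. It is pinched between some $X,Y\in\mathcal Y$, and we may assume that $X$ precedes $Y$. The colon ideal at $Y$ contains the monomial of $X\setminus Y$, hence one of its two variables. So some transversal in $X\cup Y$ precedes $Y$ and differs from $Y$ by one exchange. This transversal must be $M$, a contradiction.
\end{proof}

A family in which no member can come last is a standard obstruction to shellability. For arbitrary multipartite set families it occurs in H.~T.~Hall's example, as explained in \cite{CCMW}. Our task is to realize it by the independent sets of a graph that satisfies \eqref{eq:cover}.

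\subsection{The building block}
Let $\Gamma$ be the graph on the $24$ vertices $a_i,b_i,w_i,z_i$, where $i\in\mathbb Z/6$. Put $U_i^*=\{a_i,w_i,z_i\}$ and $U_i=U_i^*+b_i$. The edges are given by two rules.
\begin{enumerate}
\item The neighbors of $b_i$ are $a_i,w_i,z_i$, and $z_{i+2}$.
\item Any two vertices of $\bigcup_iU_i^*$ are adjacent, except for the pairs
\[
\{a_i,y\}\ \text{ with }y\in U^*_{i+1}\cup U^*_{i+2},\qquad\{w_i,w_{i+1}\},\qquad\{w_i,z_{i+1}\}.
\]
\end{enumerate}
The six cliques $U_i$ partition $\Gamma$. The following sets are also cliques:
\begin{equation}\label{eq:cliques}
U_i^*\cup U_{i+3}^*,\qquad\{w_i,z_i\}\cup U_{i+2}^*,\qquad\{b_i,w_i,z_i,z_{i+2}\}.
\end{equation}

We denote a transversal by listing in brackets its vertices other than the $b_i$. The indices of the listed vertices form its \emph{support}. A list defines a transversal exactly when it is independent and contains $a_i$ whenever it contains $z_{i+2}$. A support never contains both $i$ and $i+3$. Hence the transversals are the following, where $y\in U^*_{i+2}$:
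\begin{equation}\label{eq:list}
\begin{gathered}
[\ ],\quad[a_i],\quad[w_i],\quad[a_ia_{i+1}],\quad[a_iw_{i+1}],\quad[w_iw_{i+1}],\quad[a_iy],\\
[a_ia_{i+1}y],\quad[a_iw_{i+1}y]\ \ (y\neq a_{i+2}),\quad[a_ia_{i+2}a_{i+4}].
\end{gathered}
\end{equation}
Put $E=\{a_i,z_i:i\text{ even}\}$ and $O=\{a_i,z_i:i\text{ odd}\}$. The shift $i\mapsto i+1$ is an automorphism of $\Gamma$ that interchanges $E$ and $O$.

\begin{Lem}\label{lem:between}
Let $X,Y$ be transversals of $\Gamma$.
\begin{enumerate}
\item If $|X\setminus Y|\geq2$, then $X\cup Y$ contains a third transversal.
\item If $X$ avoids $E$ and $Y$ avoids $O$, then $X\cup Y$ contains a transversal that avoids $E\cup O$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose first that the supports differ, say $b_i\in Y\setminus X$. If $z_{i+2}\notin X$, we can exchange $b_i$ into $X$. Otherwise $X$ is $[a_iz_{i+2}]$, $[a_ia_{i+1}z_{i+2}]$, or $[a_iw_{i+1}z_{i+2}]$, and $z_{i+2}\notin Y$. By \eqref{eq:list} we can replace $z_{i+2}$ by the vertex of $Y\cap U_{i+2}$, unless $w_{i+1}\in X$ and $a_{i+2}\in Y$. In this last case $Y$ contains $a_{i+1}$ or $b_{i+1}$, and either one can replace $w_{i+1}$ in $X$.

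If the supports agree, then by \eqref{eq:list} the pair is $[a_ia_{i+1}],[w_iw_{i+1}]$ or $[a_ia_{i+1}y],[a_iw_{i+1}y']$ with $y\neq y'$. Take $[a_iw_{i+1}]$ or $[a_ia_{i+1}y']$, respectively.

(2) Take the vertices of $X$ with even index and the vertices of $Y$ with odd index. Each is some $b_i$ or $w_i$. Two vertices $w_i,w_j$ of the same parity are adjacent, so we have taken at most one $w_i$ of each parity. The resulting set is a transversal unless it contains a pair $w_i\in X$, $w_{i+3}\in Y$. In that case $b_i\in Y$, and we replace $w_i$ by $b_i$.
\end{proof}

\begin{Lem}\label{lem:covers}
Let $W\subseteq V(\Gamma)$.
\begin{enumerate}
\item If $W$ contains no transversal, then $W$ is a union of five cliques.
\item Add to $\Gamma$ a vertex $u$ whose neighborhood is $E$. If $W$ contains no transversal that avoids $E$, then $W+u$ is a union of six cliques.
\end{enumerate}
\end{Lem}

\begin{proof}
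Put $W_i=W\cap U_i$, $W_T=\bigcup_{i\in T}W_i$, and $D=\{i:b_i\notin W\}$.

(1) We prove a more precise statement.
\begin{itemize}
\item[$(*)$] There is a nonempty set $T$ of indices such that $W_T$ is a union of $|T|-1$ cliques, and each $i\in T$ satisfies $i\in D$ or $z_{i+2}\in W$.
\end{itemize}
If $W_i=\emptyset$, take $T=\{i\}$. If $i,i+3\in D$, take $T=\{i,i+3\}$. If $i,i+2\in D$ and $a_i\notin W$, take $T=\{i,i+2\}$. The last two choices work by \eqref{eq:cliques}.

Assume that none of these cases occurs. If $D$ is $\emptyset$, $\{i,i+2\}$, or $\{i,i+2,i+4\}$, then $W$ contains a transversal with support $D$. Three possibilities remain.

\emph{Case $D=\{i\}$.} As $W$ has no transversal, $W_i=\{z_i\}$ and $a_{i-2}\notin W$. So $W_{i-2}\cup W_i$ is a clique, and we take $T=\{i-2,i\}$.

\emph{Case $D=\{i,i+1\}$.} If $W_i\cup W_{i+1}$ is a clique, take $T=D$. By \eqref{eq:list}, a nonadjacent pair in $W_i\cup W_{i+1}$ gives a transversal in $W$, unless the pair contains $z_{i+1}$ and $a_{i-1}\notin W$. So if such a pair exists, then $(W_i\cup W_{i+1})-z_{i+1}$ and $W_{i-1}+z_{i+1}$ are cliques. Take $T=\{i-1,i,i+1\}$.

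\emph{Case $D=\{i,i+1,i+2\}$.} Here $a_i\in W$. Together with $a_i$, any nonadjacent pair in $W_{i+1}\cup W_{i+2}$ would give a transversal. So this set is a clique, and we take $T=\{i+1,i+2\}$.

(2) If $D$ contains two even indices, they have the form $i,i+2$. Then $W+u$ is covered by $\{u,a_i\}$, by $(W_i-a_i)\cup W_{i+2}$, and by the four other $W_j$.

Otherwise apply $(*)$ to $W\setminus E$, which has the same set $D$. Since $W\setminus E$ contains no $z_j$ with $j$ even, every even index in $T$ lies in $D$. So $T$ has at most one even index, and $(W_T\cap E)+u$ is a clique. This clique, the $|T|-1$ cliques covering $W_T\setminus E$, and the sets $W_j$ with $j\notin T$ cover $W+u$.
\end{proof}

Let $\mathcal Z$ be the family of all transversals of the five forms
\[
[a_{i-1}a_i],\quad[a_{i-1}a_ia_{i+1}],\quad[a_{i-1}a_iz_{i+1}],\quad[a_{i-1}w_iz_{i+1}],\quad[a_i].
\]

\begin{Lem}\label{lem:Z}
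Every $M\in\mathcal Z$ has one of the following properties.
\begin{enumerate}
\item $M$ is pinched between two members of $\mathcal Z$.
\item $M$ avoids one of the sets $E,O$, and exchanging a suitable vertex of that set into $M$ gives a member of $\mathcal Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first three forms are pinched as in the following table.
\[
\begin{array}{c|cc|c}
M&X&Y&\text{incoming edge}\\ \hline
{[a_{i-1}a_i]}&[a_i]&[a_{i-1}a_iz_{i+1}]&b_{i-1}z_{i+1}\\
{[a_{i-1}a_ia_{i+1}]}&[a_ia_{i+1}]&[a_{i-1}a_iz_{i+1}]&b_{i-1}z_{i+1}\\
{[a_{i-1}a_iz_{i+1}]}&[a_{i-1}w_iz_{i+1}]&[a_{i-1}a_ia_{i+1}]&w_ia_{i+1}
\end{array}
\]
For (2), exchange $a_i$ into $[a_{i-1}w_iz_{i+1}]$, and exchange $a_{i-1}$ into $[a_i]$.
\end{proof}

\subsection{The counterexample}
Take three disjoint copies $\Gamma^1,\Gamma^2,\Gamma^3$ of $\Gamma$ and two further triangles $u_1u_2u_3$ and $v_1v_2v_3$. For each $t$, join $u_t$ to the copy $E^t$ of $E$ and join $v_t$ to the copy $O^t$ of $O$. Call the resulting graph $G_0$. It has $78$ vertices and is partitioned into $20$ cliques. For a vertex set $X$ we write $X^t=X\cap V(\Gamma^t)$. The shift of indices extends to an automorphism of $G_0$ that interchanges $u_t$ and $v_t$.

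\begin{proof}[Proof of Theorem \ref{thm:LQ}]
We first take $q=19$ and $G=G_0$.

\emph{Step 1: equality \eqref{eq:cover} holds.} Let $W$ contain no transversal. We must cover $W$ by $19$ cliques. If some $W^t$ contains no transversal of $\Gamma^t$, this follows from Lemma \ref{lem:covers}(1). So assume that each $W^t$ contains one.

Call $u_t$ \emph{blocked} if $W^t$ contains no transversal that avoids $E^t$, and define the same for $v_t$ using $O^t$. If $W$ contained an unblocked $u_s$ and an unblocked $v_t$, it would contain a transversal; for $s=t$ this uses Lemma \ref{lem:between}(2). By symmetry we may therefore assume that every $u_t\in W$ is blocked. By Lemma \ref{lem:covers}(2), the set $W\setminus\{v_1,v_2,v_3\}$ is then a union of $18$ cliques. One more clique covers the rest.

\emph{Step 2: the resolution is linear.} No member of $\cG_{q,p}$ with $p\geq3$ is a union of $q+1$ cliques, so none of them is induced in $G_0$. By Theorem \ref{thm:main} and Lemma \ref{lem:two}(1), it remains to show the following: if $X\neq Y$ are the only transversals in $X\cup Y$, then $|X\setminus Y|=1$.

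Let $u_s\in X$ and $v_t\in Y$. Some transversal in $X\cup Y$ contains both. Indeed, use $X^s$ and $Y^t$ if $s\neq t$, use Lemma \ref{lem:between}(2) if $s=t$, and use $X$ in the other copies of $\Gamma$. This transversal equals $X$ or $Y$, so $X$ and $Y$ agree on one of the two triangles. By symmetry we may assume that they agree on $v_1v_2v_3$.

Suppose that $u_r\in Y$ with $r\neq s$. Replacing $X^r$ by $Y^r$ in $X$ gives a transversal containing $u_s$, so $X^r=Y^r$. Then $X-u_s+u_r$ is a transversal, and it must be $Y$.

Suppose instead that $X$ and $Y$ agree on both triangles. Then each $X^r$ may be replaced, independently of the others, by any transversal of $\Gamma^r$ in $X^r\cup Y^r$. So $X$ and $Y$ differ in only one copy of $\Gamma$. By Lemma \ref{lem:between}(1), they differ there in only one vertex.

\emph{Step 3: there are no linear quotients.} Let $\mathcal Y$ be the family of transversals $M$ of $G_0$ such that $M^1,M^2,M^3\in\mathcal Z$ and $M$ contains $u_s$ and $v_t$ with $s\neq t$. It is nonempty, since $[a_1]$ avoids $E$ and $[a_0]$ avoids $O$.

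Take $M\in\mathcal Y$, and let $r$ be the index different from $s$ and $t$. Neither $u_r$ nor $v_r$ lies in $M$, so replacing $M^r$ by any member of $\mathcal Z$ gives a member of $\mathcal Y$. If $M^r$ satisfies Lemma \ref{lem:Z}(1), then $M$ is therefore pinched between two members of $\mathcal Y$.

Otherwise, by symmetry, $M^r$ avoids $E^r$, and exchanging some $y\in E^r$ into $M$ gives $X\in\mathcal Y$. The set $Y=M-u_s+u_r$ also belongs to $\mathcal Y$, because $M^r$ avoids $E^r$ and $r\neq t$. As $y$ is adjacent to $u_r$, the transversal $M$ is pinched between $X$ and $Y$. Lemma \ref{lem:pinch} now applies.

Finally, for $q>19$ take $G=G_0\sqcup\overline{K_{q-19}}$. Then $I(\Sigma_qG)$ is $I(\Sigma_{19}G_0)$ multiplied by the product of the new variables. So it has linear resolution and does not have linear quotients. A set $W\in\Sigma_qG$ either misses a new vertex or meets $G_0$ in a face of $\Sigma_{19}G_0$. In both cases $W$ is a union of $q$ cliques, so \eqref{eq:cover} holds.
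\end{proof}

\section{Problems}\label{Sec:Problems}
We have not tried to minimize the graph $G_0$.

\begin{Q}
What is the least $q$ for which some $q$-secant chordal graph has a secant ideal $I(\sigma_q\Delta(G))$ without linear quotients? It lies between $2$ and $19$.
\end{Q}

Theorem \ref{thm:next}(2) is a statement about secant varieties of coordinate subspace arrangements. The analogies in \cite{CJ} suggest asking the same for irreducible varieties.

\begin{Q}
Let $X\subseteq\mathbb P^r$ be a nondegenerate irreducible variety, and let $p\geq3$. If the secant variety $\sigma_qX$ satisfies property $N_{q+1,p}$, must $\sigma_{q+1}X$ satisfy property $N_{q+2,p-2}$?
\end{Q}

\begin{thebibliography}{BDJRSX}
\bibitem[ALS]{ALS} D.~Attali, A.~Lieutier, and D.~Salinas, \emph{Efficient data structure for representing and simplifying simplicial complexes in high dimensions}, Internat. J. Comput. Geom. Appl. \textbf{22} (2012), 279--303.
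\bibitem[BDJRSX]{BDJRSX} M.~Bayer, M.~Denker, M.~Jeli\'c Milutinovi\'c, R.~Rowlands, S.~Sundaram, and L.~Xue, \emph{Total cut complexes of graphs}, Discrete Comput. Geom. \textbf{73} (2025), 500--527.
\bibitem[Bj]{Bj} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.
\bibitem[CB]{CB} A.~Carnero Bravo, \emph{Total cut complexes and their duals}, arXiv:2602.21427.
\bibitem[CCMW]{CCMW} J.~Chalopin, V.~Chepoi, S.~Moran, and M.~K.~Warmuth, \emph{Unlabeled sample compression schemes and corner peelings for ample and maximum classes}, J. Comput. System Sci. \textbf{127} (2022), 1--28.
\bibitem[CJ]{CJ} J.~Choe and J.~Jung, \emph{A Fr\"oberg type theorem for higher secant complexes}, arXiv:2502.20987.
\bibitem[ER]{ER} J.~A.~Eagon and V.~Reiner, \emph{Resolutions of Stanley-Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.
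\bibitem[EGHP]{EGHP} D.~Eisenbud, M.~Green, K.~Hulek, and S.~Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. \textbf{141} (2005), 1460--1478.
\bibitem[Fr]{Fr} R.~Fr\"oberg, \emph{On Stanley-Reisner rings}, Topics in Algebra, Part 2, Banach Center Publ. \textbf{26}, PWN, 1990, 57--70.
\bibitem[HH]{HH} J.~Herzog and T.~Hibi, \emph{Monomial ideals}, Grad. Texts in Math. \textbf{260}, Springer, 2011.
\bibitem[HHZ]{HHZ} J.~Herzog, T.~Hibi, and X.~Zheng, \emph{Monomial ideals whose powers have a linear resolution}, Math. Scand. \textbf{95} (2004), 23--32.
\bibitem[KL]{KL} M.~Kim and A.~Lew, \emph{Complexes of graphs with bounded independence number}, Israel J. Math. \textbf{249} (2022), 83--120.
\bibitem[LP]{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{On minimal elementary bipartite graphs}, J. Combin. Theory Ser. B \textbf{23} (1977), 127--138.
\bibitem[MS]{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Grad. Texts in Math. \textbf{227}, Springer, 2005.
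\bibitem[Mo]{Mo} S.~Moradi, \emph{$t$-clique ideal and $t$-independence ideal of a graph}, arXiv:1712.00583.
\bibitem[SS]{SS} B.~Sturmfels and S.~Sullivant, \emph{Combinatorial secant varieties}, Pure Appl. Math. Q. \textbf{2} (2006), 867--891.
\end{thebibliography}

\end{document}
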